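\documentclass[a4paper,reqno]{amsart}
\usepackage[british]{babel}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[A universal bound for bootstrap processes]{A universal mean-field bound for bootstrap processes in inhomogeneous graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a bootstrap percolation process with infection threshold $r\ge2$, a random set of vertices is infected at the outset, and the infection then passes to every vertex with at least $r$ infected neighbours. In many random graphs a sublinear initial set can cause an outbreak, and the critical density is predicted by a mean-field equation. The known proofs depend on the randomness of the edges.

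We show that above the mean-field threshold this randomness is not needed. We determine the sharp threshold of the inhomogeneous random graph with any kernel that is bounded away from zero and infinity, when the degrees grow slowly. We then prove that \emph{every} sequence of graphs with the same large-scale edge distribution has an outbreak above this threshold, whatever its local structure. In this sense random graphs are the hardest to infect. We obtain corresponding bounds, with explicit leading constants, for expanders, for non-amenable Cayley graphs and for deterministic sparse graphs with power law degrees. The proofs rest on a correlation inequality for increasing events: the probability that at least $r$ of them occur is bounded from below by its Poisson prediction.
\medskip

\noindent\texttt{keywords}: bootstrap percolation, inhomogeneous random graphs, expanders, correlation inequalities.

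\noindent\emph{AMS Subj. Class.}: 60K35, 05C80, 05C48, 60E15
\end{abstract}
\maketitle

\section{Introduction}

A \emph{bootstrap percolation process} on a graph $G$ is governed by an integer $r\ge2$, its \emph{infection threshold}. At the outset each vertex is infected with probability $p$, independently of the others. From then on, in discrete steps, a vertex catches the infection once $r$ of its neighbours carry it, and no vertex recovers. The basic question is how large $p$ must be for the infection to reach a positive fraction of the vertices. We call this an \emph{outbreak}.

The process goes back to Chalupa, Leath, and Reich~\cite{CLR}. On large grids, Aizenman and Lebowitz~\cite{AL} and Holroyd~\cite{Hol} showed that an outbreak grows out of a rare local droplet. On trees and random graphs the mechanism is different: the density of the infection rises everywhere at once, following a mean-field recursion. Put
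\begin{equation}\label{eq:ar}
a_r:=\left(1-\frac1r\right)\bigl((r-1)!\bigr)^{1/(r-1)}.
\end{equation}
Balogh, Peres, and Pete~\cite{BPP} proved that the critical density of the $d$-regular tree is $(1+o(1))a_rd^{-r/(r-1)}$ as $d\to\infty$. The same value was found for random regular graphs by Balogh and Pittel~\cite{BP}, and for $G(n,d/n)$ by Janson, \L uczak, Turova, and Vallier~\cite{JLTV}.

Much subsequent work has asked how inhomogeneity affects this threshold. Amini and Fountoulakis~\cite{AF} treated Chung-Lu graphs with power law weights. Fountoulakis, Kang, Koch, and Makai~\cite{FKKM} treated general weights $w_v$ with a sufficiently heavy tail. They showed that the infection first takes hold in a \emph{nucleus} of vertices of high weight. When no weight is very large, they found that the threshold has order
\begin{equation}\label{eq:ps}
p_s:=\left(\frac{\sum_v w_v}{\sum_v w_v^{r+1}}\right)^{1/(r-1)}.
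\end{equation}
Further results concern the final size of the infection~\cite{AFP,DMP}, stochastic block models~\cite{TGL}, and random graphs with prescribed growing degrees~\cite{Rod}.

All these arguments use either the absence of cycles or the exposure of fresh random edges. Neither is available in a given network, where the neighbours of a vertex may be infected in a strongly dependent way. It is therefore natural to ask whether the thresholds above are a feature of random graphs, or a consequence of the large-scale distribution of the edges alone. For ordinary percolation there are well-known results of the second kind. Benjamini and Schramm~\cite{BS} bounded the critical probability in terms of expansion, and Bollob\'as, Borgs, Chayes, and Riordan~\cite{BBCR} determined it for convergent sequences of dense graphs.

For bootstrap percolation the closest work is that of Coja-Oghlan, Feige, Krivelevich, and Reichman~\cite{CFKR} on $d$-regular expanders. For $r=2$ they showed that density $O(d^{-2})$ suffices if all non-trivial eigenvalues are $O(\sqrt d)$. With only a constant spectral gap their bound is $O(d^{-3/2})$, and they conjectured that some set of density $O(d^{-2})$ should still infect the whole graph.

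In this paper we show that the mean-field threshold, including its leading constant, is an upper bound for all large graphs with a given large-scale structure. We assume nothing about girth, codegrees or small subgraphs. The reason is that dependence between the neighbours of a vertex can do harm in only one way, namely by sending many edges to vertices which are infected already, and expansion rules this out. We make this precise through a correlation inequality (Theorem~\ref{thm:corr}). Its case $r=2$ is closely related to the strong FKG inequality of Gladkov~\cite{Gla}.

\section{Model and notation}

\subsection{Bootstrap processes}
Throughout, $r\ge2$ is fixed and $G=(V,E)$ is a simple, locally finite graph. The set $\A_0$ of \emph{seeds} contains each vertex independently with probability $p$. We set
\[
\A_{t+1}:=\A_t\cup\{v\in V: |N(v)\cap\A_t|\ge r\},\qquad \A_F:=\bigcup_{t\ge0}\A_t,
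\]
where $N(v)$ is the neighbourhood of $v$. We write $\B_t:=\A_t\setminus\A_0$ and $\B_F:=\A_F\setminus\A_0$. Every vertex outside $\A_F$ has at most $r-1$ neighbours in $\A_F$. The set $\A_F$ is stochastically increasing in $p$.

For $R\subseteq V$, the process \emph{restricted to $R$} has the same seeds in all of $V$, but only vertices of $R$ may become infected at later steps. Its infected sets increase with $R$.

\subsection{Kernels and inhomogeneous graphs}
A \emph{kernel} is a symmetric measurable function $\kappa:[0,1]^2\to[1/L,L]$, for some $L\ge1$. We put $T_\kappa\varphi(x):=\int_0^1\kappa(x,y)\varphi(y)\,dy$. For $i\in[n]$ let $I_i:=((i-1)/n,i/n]$, and for $S\subseteq[n]$ let $I_S:=\bigcup_{i\in S}I_i$.

Let $d=d(n)\to\infty$ with $d=o(n)$. A sequence of graphs $G_n$ on $[n]$ \emph{converges to $\kappa$ at scale $d$} if
\begin{equation}\label{eq:cut}
\max_{S,S'\subseteq[n]}\left|\frac{e(S,S')}{dn}-\int_{I_S\times I_{S'}}\kappa\right|\to0,
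\end{equation}
where $e(S,S')$ counts the adjacent pairs $(u,v)\in S\times S'$. This is the cut convergence of sparse graphs studied in~\cite{BR}. It is unaffected by an arbitrary change of $o(dn)$ edges.

In the \emph{inhomogeneous random graph} $G(n,d,\kappa)$, a version of the model of~\cite{BJR}, distinct vertices $i,j$ are joined independently with probability $dn\int_{I_i\times I_j}\kappa$. By Chernoff's inequality and a union bound over the $4^n$ pairs of sets, the left-hand side of~\eqref{eq:cut} tends to $0$ in probability for this graph.

We define
\begin{equation}\label{eq:gammac}
\gamma_c(\kappa):=a_r\inf_{\varphi}\frac{\int\varphi^{r/(r-1)}(T_\kappa\varphi)^{-1/(r-1)}}{\int T_\kappa\varphi},
\end{equation}
where $\varphi$ ranges over the positive step functions on $[0,1]$. Lemma~\ref{lem:dual} identifies $\gamma_c(\kappa)$ as the critical parameter of the mean-field equation $f=T_\kappa(\gamma+f^r/r!)$. For the rank one kernel $\kappa(x,y)=w(x)w(y)/\int w$, H\"older's inequality gives $\gamma_c(\kappa)=a_r(\int w/\int w^{r+1})^{1/(r-1)}$, in agreement with~\eqref{eq:ps}.

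\subsection{Some more notation}
For a function $\psi$ on vertices we write $\psi(S):=\sum_{v\in S}\psi_v$. We write $\EE[X;\mathcal E]$ for the expectation of $X$ times the indicator of $\mathcal E$, and $x_+:=\max\{x,0\}$. Logarithms are natural. An event holds \emph{with high probability} (whp) if its probability tends to $1$ as $n\to\infty$.

\section{Main results and proof outline}

\subsection{Main results}
Our main result determines the threshold of $G(n,d,\kappa)$, and states that no graph with the same limit withstands a higher density of seeds.

\begin{theorem}\label{thm:kernel}
Let $\kappa$ be a kernel and $\gamma>0$ a constant. Let $d\to\infty$ with $\log d=o(\sqrt{\log n})$, and let $p=\gamma d^{-r/(r-1)}$.
\begin{enumerate}[label=(\roman*)]
\item If $\gamma>\gamma_c(\kappa)$, then for every sequence of graphs converging to $\kappa$ at scale $d$, whp $|\A_F|=n-o(n)$.
\item If $\gamma<\gamma_c(\kappa)$, then in $G(n,d,\kappa)$ whp $|\A_F|=O(pn)$.
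\end{enumerate}
\end{theorem}

Part (ii) does not extend to all convergent sequences (see Example~\ref{ex:blow}). For part (i) a lower bound on the expansion is all that matters, as the next two theorems illustrate.

\begin{theorem}\label{thm:expander}
For all $\eps>0$ and $0<\alpha\le1$ there are $d_0$ and $C$ with the following property. Let $G$ be a $d$-regular graph on $n$ vertices, with $d\ge d_0$, whose second largest adjacency eigenvalue is at most $(1-\alpha)d$. If
\[
p\ge(1+\eps)\,a_r\,\alpha^{-1/(r-1)}d^{-r/(r-1)},
\]
then $\PP[\A_F=V]\ge\max\{d^{-3},\,1-d^{C\log d}/n\}$.
\end{theorem}

Random regular graphs show that the constant is optimal as $\alpha\to1$, by~\cite{BP}. For $r=2$ the theorem shows that the bound conjectured in~\cite{CFKR} is achieved by \emph{random} seeds once $n$ is large in terms of $d$. For arbitrary $n$, the lower bound $d^{-3}$ and Chernoff's inequality give a set of $O(n/d^2+\log d)$ vertices that infects $G$.

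For an infinite graph let $p_c(G,r):=\inf\{p:\A_F=V\text{ almost surely}\}$.

\begin{theorem}\label{thm:cayley}
For every $\eps>0$ there is $g_0$ with the following property. Let $G$ be an infinite Cayley graph of degree $d$ whose adjacency operator on $\ell^2(V)$ has norm $d-g$, where $g\ge g_0$. Then
\[
p_c(G,r)\le\frac{(1+\eps)\,a_r}{d\,g^{1/(r-1)}}.
\]
\end{theorem}

For the $d$-regular tree we have $g=d-2\sqrt{d-1}$, so the bound is asymptotically attained~\cite{BPP}.

Our approach also reaches the sparse regime of~\cite{FKKM}, in which the average degree is bounded. Let $G_n$ be graphs on $n$ vertices with degrees $w_v\ge1$ and maximum degree $\Delta$. Write $W:=\sum_vw_v$ and $V_{\ge x}:=\{v:w_v\ge x\}$. We consider two conditions.
\begin{enumerate}
\item[(P)] For some $\tau\in(2,3)$ we have $|V_{\ge x}|=\Theta(nx^{1-\tau})$, uniformly for $1\le x\le\Delta/2$.
\item[(M)] For every $\eta>0$ there is a constant $C_\eta$ such that, for all $1\le x\le\Delta/2$ and all $S,S'\subseteq V_{\ge x}$,
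\[
\left|e(S,S')-\frac{w(S)w(S')}{W}\right|\le\eta\,\frac{w(S)w(S')}{W}+C_\eta|V_{\ge x}|.
\]
\end{enumerate}
Condition (M) is the type of discrepancy estimate that a union bound over pairs of sets provides in rank one random graphs. It does not restrict short cycles.

\begin{theorem}\label{thm:scalefree}
Suppose that the graphs $G_n$ satisfy \textup{(P)} and \textup{(M)}, that $\Delta\to\infty$, and that $\log\Delta=o(\sqrt{\log n})$. Let $\eps>0$ and let $p_s=o(1)$ be given by~\eqref{eq:ps}. If $p\ge(1+\eps)a_rp_s$, then whp $|\A_F|=\Theta(n)$.
\end{theorem}

The supercritical results all depend on the following inequality.

\begin{theorem}\label{thm:corr}
Consider finitely many increasing events $\mathcal E_i$, determined by finitely many independent Bernoulli variables. Let $J:=\{i:\mathcal E_i\text{ occurs}\}$, $Y:=|J|$ and $y_j:=\min\{\PP[J\not\subseteq I]:|I|\le j\}$. Then for every $k\ge1$,
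\begin{equation}\label{eq:chain}
k\,\PP[Y\ge k]\ge y_{k-1}\,\PP[Y\ge k-1].
\end{equation}
In particular, if $\PP[\mathcal E_i]\le c$ for all $i$, then
\begin{equation}\label{eq:poisson}
\PP[Y\ge r]\ge\frac{\bigl(\PP[Y\ge1]-(r-1)c\bigr)_+^{\,r}}{r!}.
\end{equation}
\end{theorem}

The constant $r!$ is best possible, as independent rare events show. Splitting the events into $r$ groups and applying Harris's inequality gives only $r^r$ in its place, which would lose the constant in each of our thresholds.

\subsection{Proof outline}
Consider a $d$-regular expander, and suppose that the process stops with a small infected set. Let $z$ be the density of infected vertices other than seeds. Let $b$ be the mean number of infected neighbours of an uninfected vertex. The seeds contribute about $pd$ to $b$, and by expansion the other infected vertices contribute at least about $\alpha dz$. On the other hand, Theorem~\ref{thm:corr} says roughly that $z\ge b^r/r!$. The two inequalities
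\[
b\ge pd+\alpha dz,\qquad z\ge b^r/r!
\]
are incompatible when $p$ exceeds the bound in Theorem~\ref{thm:expander}. In an inhomogeneous graph we sum them against suitable weights, which leads to~\eqref{eq:gammac}.

Two difficulties remain. First, \eqref{eq:poisson} is useless near a vertex whose own probability of infection is large. Such vertices are few, and we exclude them from the process in two rounds, repairing the expansion each time. Second, the argument concerns expectations, so by itself it yields an outbreak only with small probability. We therefore run the process for just $O(\log d)$ steps, during which the number of infected vertices is concentrated.

Section~\ref{sec:tools} contains the proof of Theorem~\ref{thm:corr}. In Section~\ref{sec:nuclei} we prove a general criterion for the formation of a nucleus, and in Section~\ref{sec:outbreak} we derive the supercritical results. Section~\ref{sec:sub} treats the subcritical regime.

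\section{Correlation inequalities \& tools}\label{sec:tools}

\subsection{Increasing events}
The next lemma is proved by the usual coordinate-wise argument for Harris's inequality. Inequalities of this form appear in work of Gladkov and Zimin~\cite{GZ}.

\begin{lemma}\label{lem:two}
Let $\omega,\omega'$ be independent samples from a product measure on $\{0,1\}^M$. Suppose that $\Phi(a',b')-\Phi(a',b)\ge\Phi(a,b')-\Phi(a,b)$ whenever $a\le a'$ and $b\le b'$ coordinate-wise. Then $\EE[\Phi(\omega,\omega)]\ge\EE[\Phi(\omega,\omega')]$.
\end{lemma}
\begin{proof}
Let $\omega^{(j)}$ agree with $\omega$ in the first $j$ coordinates and with $\omega'$ in the others. Condition on all variables except $\omega_j$ and $\omega'_j$, and let $q:=\PP[\omega_j=1]$. Let $\Phi_{st}$ be the value of $\Phi(\omega,\omega^{(j)})$ after setting the $j$-th coordinates of its two arguments to $s$ and $t$. The conditional expectation of $\Phi(\omega,\omega^{(j)})-\Phi(\omega,\omega^{(j-1)})$ equals
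\[
q(1-q)(\Phi_{11}+\Phi_{00}-\Phi_{10}-\Phi_{01})\ge0.
\]
Summing over $j$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corr}]
For sets of indices $P,Q$ define
\[
F(P,Q):=\begin{cases}
0&\text{if }|P|<k-1,\\
\mathbf 1\{Q\not\subseteq P\}&\text{if }|P|=k-1,\\
\min\{|Q|,k\}&\text{if }|P|\ge k.
\end{cases}
\]
We claim that for $P\subseteq P'$ and $Q\subseteq Q'$,
\[
F(P',Q')-F(P',Q)\ge F(P,Q')-F(P,Q).
\]
The left-hand side is non-negative, and the two sides agree if $P=P'$ or $|P|\ge k$. So we may assume that $|P|=k-1$, that $|P'|\ge k$, and that the right-hand side equals $1$. Then $Q\subseteq P$ and $Q'\not\subseteq P$. Hence $|Q|\le k-1$ and $|Q'|>|Q|$, and the left-hand side is at least $1$.

Since $J$ is an increasing function of the underlying variables, Lemma~\ref{lem:two} gives $\EE[F(J,J)]\ge\EE[F(J,J')]$ for an independent copy $J'$ of $J$. Now $F(J,J)=k\,\mathbf 1\{Y\ge k\}$, whereas
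\[
\EE[F(J,J')]\ge y_{k-1}\PP[Y=k-1]+y_0\PP[Y\ge k]\ge y_{k-1}\PP[Y\ge k-1].
\]
This proves~\eqref{eq:chain}. If $\emptyset\ne J\subseteq I$, then one of the events indexed by $I$ occurs. Thus $y_j\ge\PP[Y\ge1]-jc$, and applying~\eqref{eq:chain} for $k=1,\dots,r$ gives~\eqref{eq:poisson}.
\end{proof}

\begin{corollary}\label{cor:field}
In the setting of Theorem~\ref{thm:corr}, suppose that $\PP[\mathcal E_i]\le c$ for all $i$, and let $z:=\PP[Y\ge r]$. For any $D\ge1$ and $h:=D^{-1/(r-1)}$,
\begin{equation}\label{eq:field}
\EE[Y;Y<r]\le(r!\,z)^{1/r}+r^2c+r\cdot r!\,h^{1/r}(h+Dz).
\end{equation}
\end{corollary}
\begin{proof}
Let $y:=\PP[Y\ge1]$ and $q:=\PP[Y\ge2]$, so that $\EE[Y;Y<r]\le y+(r-2)q$. By~\eqref{eq:poisson} we have $y\le(r!\,z)^{1/r}+(r-1)c$. Applying~\eqref{eq:chain} for $3\le k\le r$ gives
\[
r!\,z\ge2q\,(y-(r-1)c)_+^{r-2}\ge(q-(r-1)c)_+^{r-1},
\]
so $q\le r!\,z^{1/(r-1)}+(r-1)c$. Finally, for every $a>0$ we have $z^{1/(r-1)}\le a+za^{2-r}$, as one sees by comparing $z$ with $a^{r-1}$. For $a=h^{1+1/r}$ we have $a^{2-r}=Dh^{2/r}$, so $z^{1/(r-1)}\le h^{1/r}(h+Dz)$.
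\end{proof}

\subsection{The infection at one vertex}

\begin{lemma}\label{lem:vertex}
Consider the process restricted to $R$, with $p<1$. Let $v\in R$ and $t\ge0$, and put $z:=\PP[v\in\B_{t+1}]/(1-p)$. If $\PP[u\in\A_t]\le c$ for all $u\in N(v)$, then
\[
\EE\bigl[|N(v)\cap\A_t|\,;\,v\notin\A_{t+1}\bigr]
\]
is at most the right-hand side of~\eqref{eq:field}, for any $D\ge1$.
\end{lemma}
\begin{proof}
Let $\A'_s\subseteq\A_s$ be the infected sets of the same process on $G-v$, and let $Y:=|N(v)\cap\A'_t|$. The events $\{u\in\A_t'\}$ are increasing and depend on finitely many vertices. They are independent of whether $v$ is a seed.

If $v\notin\A_s$, then $\A'_s=\A_s$. Considering the first time at which $v$ is infected, we see that $v\in\A_{t+1}$ if and only if $v\in\A_0$ or $Y\ge r$. Hence $z=\PP[Y\ge r]$, and the expectation in the statement equals $(1-p)\EE[Y;Y<r]$. Now apply Corollary~\ref{cor:field}.
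\end{proof}

\subsection{Tools}
Let $Q_v:=|N(v)\cap\A_0|$. Since $Q_v\le r+\binom{Q_v}{r+1}$, every event $\mathcal E$ satisfies
\begin{equation}\label{eq:seeds}
\EE[Q_v;\mathcal E]\le r\,\PP[\mathcal E]+(p\deg(v))^{r+1}.
\end{equation}
We also use Young's inequality in the following form. For $a\ge0$ and $b>0$,
\begin{equation}\label{eq:young}
\max_{u\ge0}\left(au-\frac{bu^r}{r!}\right)=a_r\,a^{r/(r-1)}b^{-1/(r-1)},
\end{equation}
and the maximum is attained at $u=((r-1)!\,a/b)^{1/(r-1)}$.

\section{Nuclei}\label{sec:nuclei}

The goal of this section is a criterion under which a positive fraction of a set $U$ becomes infected. The set $U$ may be a very small part of the graph, and seeds outside $U$ are allowed to help. Given $\varphi:U\to(0,\infty)$ and $S\subseteq R\subseteq U$, define the weighted boundary
\[
\partial_R(S):=\sum_{v\in R\setminus S}\varphi_v\,|N(v)\cap S|.
\]

\begin{theorem}\label{thm:nucleus}
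For all $\eps>0$ and $K\ge1$ there are $\delta,C,d_0>0$ such that the following holds for all $d\ge d_0$, with $h:=d^{-1/(r-1)}$. Let $G$ be a finite graph of maximum degree $\Delta$, let $U$ be a set of $m\ge1$ vertices, and let $\varphi,\psi:U\to[1/K,K]$. Suppose that:
\begin{enumerate}[label=\textup{(N\arabic*)}]
\item\label{N1} $G[U]$ has maximum degree at most $Kd$, and $p\max\{d,\deg(v)\}\le Kh$ for all $v\in U$;
\item\label{N2} $\partial_U(S)\ge d\,\psi(S)-\delta dm$ for all $S\subseteq U$ with $|S|\le m/K$;
\item\label{N3} $p\sum_{v\in U}\varphi_v\deg(v)\ge(1+\eps)\,a_rh\sum_{v\in U}\varphi_v^{r/(r-1)}\psi_v^{-1/(r-1)}$.
\end{enumerate}
Then
\[
\PP\left[|\A_F\cap U|\ge\frac m{4K}\right]\ge\max\left\{d^{-3},\;1-\frac{(d\Delta)^{C\log d}}{m}\right\}.
\]
\end{theorem}

\subsection{Setup}
In this section the constants implicit in $O(\cdot)$ and $\Theta(\cdot)$ depend only on $r$ and $K$. We choose $\eta\in(0,1)$ small in terms of $r,K,\eps$, then $\delta$ small in terms of $\eta$, and then $d_0$ large. Note that $1/d\le h=o(1)$ and $p\le Kh/d$. Put $\ell:=\lceil6\eta^{-1}\log d\rceil$.

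The main step is to show that $X:=|\A_{3\ell}\cap U|$ exceeds $m/(2K)$ with probability at least $d^{-3}$. Until this is done, we assume for a contradiction that
\begin{equation}\label{eq:contra}
\PP[X>m/(2K)]<d^{-3}.
\end{equation}

We call $R\subseteq U$ \emph{expanding} if $\partial_R(S)\ge(1-\eta)d\,\psi(S)$ for all $S\subseteq R$ with $|S|\le m/(2K)$. We call a time $t$ \emph{quiet for $R$} if the process restricted to $R$ satisfies
\[
\EE|\B_{t+1}\setminus\B_t|\le\eta\bigl(\EE|\B_t|+hm/d\bigr).
\]

\subsection{Preliminaries}
Our first lemma is a weighted version of the standard procedure for pruning an expander (see e.g.~\cite{BBCES}).

\begin{lemma}\label{lem:prune}
Let $H\subseteq U$ and $\zeta:=2K^3(|H|+\delta m)/\eta$. If $\zeta\le m/(2K)$, then there is an expanding set $R\subseteq U\setminus H$ with $|U\setminus R|\le\zeta$.
\end{lemma}
\begin{proof}
Start with $Z=H$. As long as $U\setminus Z$ is not expanding, add to $Z$ a set $S$ that violates the definition. This increases $\partial_U(Z)$ by at most $\partial_{U\setminus Z}(S)<(1-\eta)d\,\psi(S)$. By~\ref{N1}, at all times
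\[
\partial_U(Z)\le K^2d|H|+(1-\eta)d\,\psi(Z\setminus H).
\]
Whenever $|Z|\le m/K$, this and~\ref{N2} give $\eta\,\psi(Z\setminus H)\le K^2|H|+\delta m$, and hence $|Z|\le\zeta\le m/(2K)$. Each step adds at most $m/(2K)$ vertices, so by induction $|Z|\le\zeta$ throughout. Take $R=U\setminus Z$ when the procedure ends.
\end{proof}

\begin{lemma}\label{lem:quiet}
For every $R\subseteq U$, any $\ell$ consecutive times include one that is quiet for $R$.
\end{lemma}
\begin{proof}
Otherwise $\EE|\B_t|+hm/d$ grows by a factor of at least $(1+\eta)^\ell\ge d^3$ over these times. This is impossible, as it always lies between $m/d^2$ and $2m$.
\end{proof}

The next lemma combines the two inequalities from the proof outline.

\begin{lemma}\label{lem:balance}
Let $R$ be expanding and let $t<3\ell$ be quiet for $R$. In the process restricted to $R$, suppose that $\PP[u\in\A_t]\le c$ for all $u\in V$. For $v\in R$ put $z_v:=\PP[v\in\B_{t+1}]/(1-p)$. Then
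\begin{equation}\label{eq:balance}
p\sum_{v\in R}\varphi_v\deg(v)+(1-O(\eta))\,d\sum_{v\in R}\psi_vz_v\le\sum_{v\in R}\varphi_v(r!\,z_v)^{1/r}+O(c+\eta h)\,m.
\end{equation}
In particular,
\begin{equation}\label{eq:mass}
\sum_{v\in R}z_v=O\bigl((c+h)m/d\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Write $z:=\sum_{v\in R}z_v$ and $\rho:=\eta(hm+dz)$. Since $\EE|\B_t|\le z$ and $t$ is quiet,
\begin{equation}\label{eq:lag}
d\,\EE|\B_{t+1}\setminus\B_t|\le\rho.
\end{equation}
We estimate the expectations of
\[
D_0:=\sum_{v\in R\setminus\A_{t+1}}\varphi_v|N(v)\cap\A_0|\qquad\text{and}\qquad D_1:=\sum_{v\in R\setminus\A_{t+1}}\varphi_v|N(v)\cap\B_t|.
\]
Lemma~\ref{lem:vertex}, with $D=d$, gives the upper bound
\begin{equation}\label{eq:upper}
\EE[D_0+D_1]\le\sum_{v\in R}\varphi_v(r!\,z_v)^{1/r}+O(cm+\rho).
\end{equation}

For a lower bound on $\EE[D_0]$ we apply~\eqref{eq:seeds} to the event $\{v\in\A_{t+1}\}$, which has probability at most $p+z_v$. Using~\ref{N1}, we obtain
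\begin{equation}\label{eq:D0}
\EE[D_0]\ge\sum_{v\in R}\varphi_v\bigl(p\deg(v)-r(p+z_v)-(Kh)^{r+1}\bigr)\ge p\sum_{v\in R}\varphi_v\deg(v)-O(\rho).
\end{equation}

Next, each vertex of $R\setminus\B_t$ lies in exactly one of $R\setminus\A_{t+1}$, $\A_0$ and $\B_{t+1}\setminus\B_t$. Therefore
\[
D_1\ge\partial_R(\B_t)-K\sum_{u\in\B_t}Q_u-K^2d\,|\B_{t+1}\setminus\B_t|.
\]
By~\eqref{eq:seeds} and~\eqref{eq:lag}, the last two terms have expectation $O(\rho)$. By~\eqref{eq:contra}, we have $|\B_t|\le m/(2K)$ outside an event of probability less than $d^{-3}$. As $R$ is expanding and $\psi(\B_t)\le Km$,
\[
\EE[\partial_R(\B_t)]\ge(1-\eta)d\,\EE[\psi(\B_t)]-Kd^{-2}m.
\]
Moreover, \eqref{eq:lag} gives $d\,\EE[\psi(\B_t)]\ge(1-p)d\sum_{v\in R}\psi_vz_v-K\rho$. Hence
\begin{equation}\label{eq:D1}
\EE[D_1]\ge d\sum_{v\in R}\psi_vz_v-O(\rho).
\end{equation}

Since $z\le K\sum_{v\in R}\psi_vz_v$, inequalities \eqref{eq:upper}, \eqref{eq:D0} and~\eqref{eq:D1} imply~\eqref{eq:balance}. For small $\eta$ the factor $1-O(\eta)$ in~\eqref{eq:balance} is at least $1/2$. By~\eqref{eq:young} we have $\varphi_v(r!\,z_v)^{1/r}\le d\psi_vz_v/4+O(h)$, and~\eqref{eq:mass} follows.
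\end{proof}

\subsection{Main argument}
\begin{proof}[Proof of Theorem~\ref{thm:nucleus}]
Define $c_0:=1$ and $c_{i+1}:=d^{-3/4}(c_i+h)$. Then $c_1\le2d^{-3/4}$, and
\[
c_2\le2d^{-3/2}+d^{-3/4}h\le\eta h.
\]
We construct expanding sets $R_0\supseteq R_1\supseteq R_2$ and times $t_i\in[(2-i)\ell,(3-i)\ell)$ such that Lemma~\ref{lem:balance} applies to $R_i$, $t_i$ and $c_i$. Each $t_i$ is chosen to be quiet for $R_i$, using Lemma~\ref{lem:quiet}.

Let $R_0$ be given by Lemma~\ref{lem:prune} with $H=\emptyset$. The condition on $c_0$ is trivial. Now suppose that $R_i$ and $t_i$ have been constructed for some $i\le1$, and let $z_v$ be the corresponding values in Lemma~\ref{lem:balance}. By~\eqref{eq:mass}, the set
\[
H_i:=\{v\in R_i:z_v>c_{i+1}/2\}
\]
has size $O(d^{-1/4}m)$. Let $R_{i+1}$ be given by Lemma~\ref{lem:prune} with $H=(U\setminus R_i)\cup H_i$.

Consider the process restricted to $R_{i+1}$ at time $t_{i+1}<t_i$. A vertex outside $R_{i+1}$ is infected with probability $p$. By monotonicity, a vertex $v\in R_{i+1}$ is infected with probability at most $p+z_v\le p+c_{i+1}/2$. Since $p\le Kh/d\le c_{i+1}/2$, the condition on $c_{i+1}$ holds.

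For $\delta$ small enough and $d$ large enough, the hypothesis of Lemma~\ref{lem:prune} holds in all three applications, and $|U\setminus R_2|\le\eta m$. By~\ref{N1}, the vertices of $U\setminus R_2$ contribute $O(\eta hm)$ to the left-hand side of~\ref{N3}. We apply~\eqref{eq:balance} to $R_2$, and then~\eqref{eq:young} to each of its vertices. This yields
\[
p\sum_{v\in U}\varphi_v\deg(v)\le(1+O(\eta))\,a_rh\sum_{v\in U}\varphi_v^{r/(r-1)}\psi_v^{-1/(r-1)}+O(\eta hm).
\]
The sum on the right is $\Theta(m)$, so this contradicts~\ref{N3} if $\eta$ is small enough. Thus~\eqref{eq:contra} is false, which proves the lower bound $d^{-3}$.

Finally, the event $\{v\in\A_{3\ell}\}$ depends only on the seeds within distance $3\ell$ of $v$. Hence $\operatorname{Var}[X]\le m(\Delta+1)^{6\ell}$, and Chebyshev's inequality gives
\[
\PP\left[|X-\EE X|\ge\frac m{8K}\right]\le\pi:=\frac{64K^2(\Delta+1)^{6\ell}}m.
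\]
If $\pi<d^{-3}$, then the failure of~\eqref{eq:contra} forces $\EE X\ge3m/(8K)$, and so $\PP[X\ge m/(4K)]\ge1-\pi$. In either case this probability is at least $1-d^3\pi$. For a suitable $C$ we have $d^3\pi\le(d\Delta)^{C\log d}/m$, which completes the proof.
\end{proof}

\section{Outbreak}\label{sec:outbreak}

\subsection{Convergent sequences: proof of Theorem~\ref{thm:kernel}(i)}
Write $T=T_\kappa$. By~\eqref{eq:gammac} there are a positive step function $\varphi$ and $\eps,\eta>0$ such that
\begin{equation}\label{eq:certificate}
\gamma\int T\varphi>(1+\eps)\,a_r\int\varphi^{r/(r-1)}\bigl((1-\eta)T\varphi\bigr)^{-1/(r-1)}.
\end{equation}
Let $H$ be the set of vertices of degree more than $2Ld$. By~\eqref{eq:cut},
\[
2Ld|H|\le e(H,[n])\le Ld|H|+o(dn).
\]
So $|H|=o(n)$, and $H$ meets $o(dn)$ edges. We apply Theorem~\ref{thm:nucleus} to $G_n-H$, with $U=[n]\setminus H$ and
\[
\varphi_i:=n\int_{I_i}\varphi,\qquad\psi_i:=(1-\eta)\,n\int_{I_i}T\varphi.
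\]
If $K$ is a large constant, then these values lie in $[1/K,K]$ and~\ref{N1} holds.

The averages of a bounded function over the intervals $I_i$ converge to it in $L^1$. Applying~\eqref{eq:cut} to the level sets of $(\varphi_i)$, we therefore obtain, uniformly for $S\subseteq U$ with $|S|\le n/K$,
\begin{align*}
\partial_U(S)&=dn\int_{I_S}\int_{[0,1]\setminus I_S}\kappa(x,y)\varphi(y)\,dy\,dx+o(dn)\\
&\ge\frac{d\,\psi(S)}{1-\eta}-\frac{L\|\varphi\|_\infty}{K}\,d|S|-o(dn).
\end{align*}
Since $T\varphi$ is bounded away from zero, \ref{N2} holds for $K$ large enough. In the same way, the left-hand side of~\ref{N3} is $hn(\gamma\int T\varphi+o(1))$. Its right-hand side is $(1+o(1))hn$ times the right-hand side of~\eqref{eq:certificate}. So~\ref{N3} holds for large $n$.

As $(\log d)^2=o(\log n)$, Theorem~\ref{thm:nucleus} shows that whp $|\A_F|=\Omega(n)$. Finally, \eqref{eq:cut} gives
\[
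(r-1)n\ge e(\A_F,[n]\setminus\A_F)\ge\frac{d\,|\A_F|(n-|\A_F|)}{Ln}-o(dn),
\]
and so $n-|\A_F|=o(n)$.\qed

\subsection{Expanders: proof of Theorem~\ref{thm:expander}}
We may assume that $p$ equals the stated bound. The eigenvalue condition gives
\begin{equation}\label{eq:poincare}
e(S,V\setminus S)\ge\alpha d\,|S|\,(1-|S|/n)\qquad\text{for all }S\subseteq V.
\end{equation}
Take $U=V$, $\varphi=1$ and $\psi=\alpha(1-1/K)$. For $K$ large in terms of $r,\eps,\alpha$, the hypotheses of Theorem~\ref{thm:nucleus} hold with $\eps/2$ in place of $\eps$. So $|\A_F|\ge n/(4K)$ with the required probability.

For $S=\A_F$ the left-hand side of~\eqref{eq:poincare} is at most $(r-1)(n-|S|)$. Hence either $\A_F=V$ or $|\A_F|\le(r-1)n/(\alpha d)$. For large $d$ the latter bound is smaller than $n/(4K)$.\qed

\subsection{Sparse graphs: proof of Theorem~\ref{thm:scalefree}}
We may assume that $p=(1+\eps)a_rp_s$. Summing (P) over dyadic intervals gives
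\[
W=\Theta(n),\qquad w(V_{\ge x})=\Theta(nx^{2-\tau})\quad(1\le x\le\Delta/2),
\]
and $\Lambda:=W^{-1}\sum_vw_v^{r+1}=\Theta(\Delta^{r+2-\tau})$. Put $d:=\Lambda/\Delta^{r-1}=\Theta(\Delta^{3-\tau})$ and $h:=d^{-1/(r-1)}$. Then $d\to\infty$ and $p=(1+\eps)a_rh/\Delta$.

\medskip
\noindent\emph{The nucleus.} Fix a small $\eta>0$. By (P) there is a constant $M\ge2$ such that $U_0:=V_{\ge\Delta/M}$ satisfies $\sum_{v\in U_0}w_v^{r+1}\ge(1-\eta)\Lambda W$. There is also a constant $K_0$ with $\Delta\,w(U_0)/W\le K_0d$.

Let $H$ be the set of vertices of $U_0$ with more than $4K_0d$ neighbours in $U_0$. By (M),
\[
4K_0d|H|\le e(H,U_0)\le2K_0d|H|+C_1|U_0|,
\]
so $|H|=o(|U_0|)$. We apply Theorem~\ref{thm:nucleus} with
\[
U:=U_0\setminus H,\qquad\varphi_v:=(w_v/\Delta)^r,\qquad\psi_v:=(1-4\eta)w_v/\Delta.
\]
For a large constant $K$, these weights lie in $[1/K,K]$ and~\ref{N1} holds. Moreover, since $|U_0|\Delta^{r+1}=O(\Lambda W)$, every $S\subseteq U$ with $|S|\le|U|/K$ then satisfies $\sum_{v\in U\setminus S}w_v^{r+1}\ge(1-3\eta)\Lambda W$. For such $S$, condition (M) yields
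\begin{align*}
\partial_U(S)&=\int_0^1e\bigl(S,\{v\in U\setminus S:\varphi_v>s\}\bigr)\,ds\\
&\ge(1-\eta)\frac{w(S)}{W\Delta^r}\sum_{v\in U\setminus S}w_v^{r+1}-C_\eta|U_0|\;\ge\;d\,\psi(S)-C_\eta|U_0|.
\end{align*}
As $d\to\infty$, this gives~\ref{N2}. For each $v\in U$ we have
\[
p\,\varphi_vw_v=(1+\eps)(1-4\eta)^{1/(r-1)}\,a_rh\,\varphi_v^{r/(r-1)}\psi_v^{-1/(r-1)},
\]
so~\ref{N3} holds with $\eps/2$ in place of $\eps$ if $\eta$ is small. Since $|U|=n^{1-o(1)}$ and $(\log\Delta)^2=o(\log n)$, whp $|\A_F\cap U_0|=\Omega(|U_0|)$.

\medskip
\noindent\emph{From the nucleus to an outbreak.} As in~\cite{FKKM}, the infection now descends through layers of decreasing degree. For $1\le x\le\Delta/2$ let $\theta(x):=w(\A_F\cap V_{\ge x})/w(V_{\ge x})$. The sets $\A_F\cap V_{\ge x}$ and $V_{\ge x}\setminus\A_F$ are joined by at most $(r-1)|V_{\ge x}|$ edges. So (M), with $\eta=1/2$, gives
\begin{equation}\label{eq:theta}
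\theta(x)(1-\theta(x))=O\left(\frac{W|V_{\ge x}|}{w(V_{\ge x})^2}\right)=O(x^{\tau-3}).
\end{equation}
Whp $\theta(\Delta/M)=\Omega(1)$, and then~\eqref{eq:theta} forces $\theta(\Delta/M)\ge1/2$.

Also $\theta(x/2)\ge c\,\theta(x)$ for $2\le x\le\Delta/2$ and a constant $c>0$. Hence, by~\eqref{eq:theta}, there is a constant $x_1$ such that for $x\ge x_1$, $\theta(x)\ge1/2$ implies $\theta(x/2)\ge1/2$. By repeated halving we reach some $x\le x_1$ with $\theta(x)\ge1/2$, and so $w(\A_F)=\Omega(n)$. Finally, $w(\A_F)\le y|\A_F|+O(ny^{2-\tau})$. Taking $y$ to be a large constant shows that $|\A_F|=\Omega(n)$.\qed

\subsection{Cayley graphs: proof of Theorem~\ref{thm:cayley}}
Here all vertices have the same probability of infection, so no pruning is needed. Let $o$ be the identity. We use the following known analogue of~\eqref{eq:poincare} (cf.~\cite{LN}).

\begin{lemma}\label{lem:fiid}
Let $S$ be $\A_F$ or $\B_F$, and let $\xi:=\PP[o\in S]$. Then
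\[
\EE\bigl[|N(o)\cap S|\,;\,o\notin S\bigr]\ge g\,\xi(1-\xi).
\]
\end{lemma}
\begin{proof}
By bounded convergence it suffices to treat $S=\A_t$ and $S=\B_t$. The covariance matrix $\Sigma$ of the indicators $\mathbf 1\{v\in S\}$ is then positive semidefinite, has finite range, and commutes with translations. On bounded operators that commute with translations, $\operatorname{tr}(P):=\langle P\delta_o,\delta_o\rangle$ is a trace. If $A$ denotes the adjacency operator, then
\[
\sum_{u\in N(o)}\Sigma(o,u)=\operatorname{tr}(\Sigma^{1/2}A\Sigma^{1/2})\le(d-g)\operatorname{tr}(\Sigma)=(d-g)\xi(1-\xi).
\]
The expectation in the statement equals $d\xi(1-\xi)-\sum_{u\in N(o)}\Sigma(o,u)$.
\end{proof}

Let $h:=g^{-1/(r-1)}$ and $p:=(1+\eps)a_rh/d$. Asymptotics are as $g\to\infty$, uniformly in $d\ge g$. Suppose that $\xi:=\PP[o\in\A_F]<1$, and put
\[
b:=\EE\bigl[|N(o)\cap\A_F|\,;\,o\notin\A_F\bigr],\qquad z:=\PP[o\in\B_F]/(1-p).
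\]
Lemma~\ref{lem:fiid} gives $g\xi(1-\xi)\le b\le(r-1)(1-\xi)$, so $\xi=o(1)$. Also $\xi\le p+z=o(h+gz)$. We apply Lemma~\ref{lem:vertex} with $c=\xi$ and $D=g$, and let $t\to\infty$. This gives
\[
b\le(r!\,z)^{1/r}+o(h+gz).
\]

On the other hand, translation invariance gives $\EE[|N(o)\cap\B_F|;o\in\A_0]=\EE[Q_o;o\in\B_F]$. Hence, by~\eqref{eq:seeds} and Lemma~\ref{lem:fiid},
\begin{align*}
b&=pd-\EE[Q_o;o\in\A_F]+\EE\bigl[|N(o)\cap\B_F|\,;\,o\notin\B_F\bigr]-\EE[Q_o;o\in\B_F]\\
&\ge pd+(1-o(1))gz-2r\xi-2(pd)^{r+1}\;\ge\;pd+gz-o(h+gz).
\end{align*}
Together with~\eqref{eq:young}, the two bounds imply $pd\le(1+o(1))a_rh$. This is false for large $g$. Thus $\xi=1$, and $\A_F=V$ almost surely.\qed

\section{Subcritical regime: no outbreak in the random graph}\label{sec:sub}

\subsection{The mean-field equation}
We again write $T=T_\kappa$.

\begin{lemma}\label{lem:dual}
If $0<\gamma<\gamma_c(\kappa)$, then there is a bounded $f\ge0$ with $f\ge T(\gamma+f^r/r!)$ almost everywhere. If $\gamma>\gamma_c(\kappa)$, then there is no such $f$.
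\end{lemma}
\begin{proof}
For the second statement, integrate the inequality against $\varphi$. By the symmetry of $T$ and~\eqref{eq:young}, this gives $\gamma\int T\varphi\le a_r\int\varphi^{r/(r-1)}(T\varphi)^{-1/(r-1)}$.

For the first statement consider the convex set
\[
\mathcal C:=\bigl\{u\in L^r:\ u\ge T(\gamma+f^r/r!)-f\text{ for some non-negative }f\in L^r\bigr\}.
\]
We check that $\mathcal C$ is closed. Let $u_k\to u$, where $u_k\in\mathcal C$ is witnessed by $f_k$. Integration gives $\|f_k\|_r^r/(Lr!)\le\|f_k\|_r+\|u_k\|_r$, so $(f_k)$ is bounded in $L^r$. By Mazur's lemma, convex combinations of its tails converge in $L^r$ to some $f\ge0$. They witness the corresponding combinations of the $u_k$. Since $f\mapsto T(f^r)$ is continuous from $L^r$ to $L^\infty$, we have $u\in\mathcal C$.

Suppose that $0\notin\mathcal C$. By the Hahn--Banach theorem there is $\varphi\in L^{r/(r-1)}$ with $\inf_{u\in\mathcal C}\int\varphi u>0$. As $\mathcal C$ is closed under adding non-negative functions, $\varphi\ge0$. Consequently $T\varphi\ge\|\varphi\|_1/L>0$. Taking $f=((r-1)!\,\varphi/T\varphi)^{1/(r-1)}\in L^r$ and using~\eqref{eq:young}, we obtain
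\[
\gamma\int T\varphi>a_r\int\varphi^{r/(r-1)}(T\varphi)^{-1/(r-1)}.
\]
Both sides are continuous at $\varphi$ among non-negative functions in $L^{r/(r-1)}$. So the inequality also holds for a positive step function, contradicting $\gamma<\gamma_c(\kappa)$.

Hence $0\in\mathcal C$. If $f$ witnesses this, then $T(\gamma+f^r/r!)\le f$ is bounded and has the required property.
\end{proof}

\subsection{No outbreak: proof of Theorem~\ref{thm:kernel}(ii)}
Fix $\gamma<\gamma'<\gamma_c(\kappa)$, and let $f$ be given by Lemma~\ref{lem:dual} for $\gamma'$. Put
\[
h:=d^{-1/(r-1)},\qquad f_i:=n\int_{I_i}f,\qquad\kappa_{ij}:=n^2\int_{I_i\times I_j}\kappa.
\]
Let $F:=\gamma'+f^r/r!$, and let $\bar F$ be obtained by averaging $F$ over each $I_i$. By Jensen's inequality, uniformly in $j$,
\begin{equation}\label{eq:super}
\frac1n\sum_i\kappa_{ij}\left(\gamma'+\frac{f_i^r}{r!}\right)\le n\int_{I_j}T\bar F\le f_j+L\|\bar F-F\|_1=f_j+o(1).
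\end{equation}

We expose the graph by the method of Sellke~\cite{Sel}, a variant of which is used in~\cite{JLTV}. Give each vertex $j$ a clock, starting at $0$, and an independent Poisson process $\Pi_j$ of rate $1$. Let $\lambda_{ij}:=-\log(1-d\kappa_{ij}/n)$. We process the infected vertices one at a time. When $i$ is processed, we advance the clock of each unprocessed vertex $j\ne i$ by $\lambda_{ij}$. We join $i$ to $j$ if $\Pi_j$ has a point in the interval just traversed. A vertex becomes infected once it has $r$ processed neighbours. Each pair is examined at most once, with the correct conditional probability, and the set of vertices eventually processed is $\A_F$.

Let $\mathcal Z$ consist of the seeds and of all $j$ such that $\Pi_j$ has at least $r$ points in $[0,hf_j]$. If
\begin{equation}\label{eq:barrier}
\sum_{i\in\mathcal Z}\lambda_{ij}\le hf_j\qquad\text{for all }j,
\end{equation}
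then by induction every processed vertex lies in $\mathcal Z$, so $\A_F\subseteq\mathcal Z$.

The events $\{i\in\mathcal Z\}$ are independent. Since $h^r=h/d$, their probabilities are at most $(h/d)(\gamma+f_i^r/r!)$. By~\eqref{eq:super}, the sum in~\eqref{eq:barrier} has expectation at most $h(f_j-(\gamma'-\gamma)/L+o(1))$. Its terms are $O(d/n)$. By Bernstein's inequality and a union bound, \eqref{eq:barrier} fails with probability at most $n\exp(-\Omega(hn/d))=o(1)$. By Chernoff's inequality, whp $|\mathcal Z|=O(hn/d)=O(pn)$.\qed

\section{Concluding remarks}

We have shown that the mean-field threshold is an upper bound for all large graphs with a given distribution of edges, and that inhomogeneous random graphs attain it. The following example shows that the bound can be far from an equality.

\begin{example}\label{ex:blow}
Take connected graphs on $n/r$ vertices that converge to the constant kernel $1$ at scale $d/r$, and replace each vertex by $r$ twins. The new graphs converge to the same kernel at scale $d$. If all $r$ twins of one vertex are seeds, then the whole graph becomes infected. This happens whp as soon as $p\gg n^{-1/r}$.
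\end{example}

Several questions remain open. Our statements that hold whp require $n$ to be at least quasi-polynomial in $d$. Some lower bound on $n$ is necessary, since whp there are no seeds when $n\ll d^{r/(r-1)}$. Does $n\ge d^{C}$ suffice in Theorem~\ref{thm:expander}, for a constant $C=C(r)$? We also do not know whether the factor $\alpha^{-1/(r-1)}$ in that theorem is needed.

Finally, our method requires the degrees within the nucleus to be large. For this reason Theorem~\ref{thm:scalefree} does not cover the borderline exponent $\tau=3$. Nor does it cover the second candidate threshold of~\cite{FKKM}, which is governed by the vertices of very large weight. It would be interesting to have deterministic counterparts of these two cases.

\end{document}
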